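\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Area}{\mathrm{Area}}
\newcommand{\avg}{\delta^{\mathrm{avg}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title[Average Area under a Change of Generators]{On the Average Area of Null Homotopies under a Change of Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that Gromov's averaged Dehn function depends on the generating set, and hence is not a quasi-isometry invariant. This answers a question of R.~Young. For the Baumslag--Solitar group $BS(1,2)$, it is $\exp(\Theta(n^{1/3}))$ for one generating set and $\exp(\Theta(n))$ for another. We also construct groups for which it is at most linear for one generating set, while for another it is $\Omega(n\log n)$, or $\Theta(n^{k/2})$ for a prescribed integer $k\ge 3$, or exponential. A gap larger than exponential cannot occur.
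\end{abstract}
\maketitle

\section{Introduction}
The Dehn function of a finitely presented group records the largest area needed to contract a loop of length $n$, and its growth type is a basic quasi-isometry invariant. In 1993, M. Gromov \cite[$5.\mathrm{A}'_6$]{gromov} proposed to replace the largest area by the average area over all loops of length $n$. In 2008, O. Bogopolski and E. Ventura \cite{bv} bounded this averaged Dehn function by $O(n\log^2 n)$ for abelian groups. In the same year, R. Young \cite{young} proved that a nilpotent group with Dehn function $O(n^k)$ has averaged Dehn function $O(n^{k/2})$ if $k>2$ and $O(n\log n)$ if $k=2$, and that the first bound is sharp for non-abelian free nilpotent groups. In 2011, B. Schapira and R. Young \cite{sy} obtained a superlinear lower bound for $\Z^2$ from winding numbers.

The sharp estimates in \cite{young} hold for every generating set. R. Young listed there as an open question whether the averaged Dehn function is always invariant under a change of generators, or under quasi-isometries. He also predicted that it is subexponential for the solvable Baumslag--Solitar groups. As far as we know, both points have remained open. The later bounds of A. Sisto \cite{sisto} and of J. Garc\'ia-Mej\'ia and A. Goldsborough \cite{gmg} concern a different average, in which an unconditioned random walk is closed up by an additional path.

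We answer the invariance question in the negative. For $BS(1,2)$, the prediction is true for one generating set and false for another (see Theorem \ref{bs}). Invariance also fails for a right-angled Artin group, and the gap can range from linear to exponential (see Theorem \ref{main}). In our examples with a polynomial gap, the larger area is attained by a fixed proportion of all loops, so the failure is not merely an effect of rare events.

We describe areas in the language of the work of Z. Nie \cite{nie} from 2014. Building on the cancellation norm of \cite{norm,rna}, he expressed the minimum area of a null homotopy of a plane curve as the least cost of a folding, that is, of a non-crossing pairing of inverse letters. He then found the best folding by splitting the word at a pair. We use foldings of the stable letters of an HNN extension to state a similar area formula. A pair which belongs to every folding gives a lower bound for the area, and a similar splitting, applied to all closed words at once, tells us how the area of a random loop is distributed.

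Several other ingredients have earlier sources. The folding formula comes from the standard corridor argument, and S. V. Ivanov \cite{ivanov} computed areas in Baumslag--Solitar groups by a related recursion. The generating functions for free products are classical \cite{woess}. In 1989, D. I. Cartwright \cite{cartwright} discovered that the polynomial factor in the return probability on a free product can depend on the measure, and E. Candellero and L. A. Gilch \cite{cg} studied this phase transition in detail. Theorem \ref{giant} is a version of it for paths, analogous to condensation in random trees \cite{janson}. We prove the forms of these facts that we need.

The sections are arranged as follows.

In Section 2, we express the area of a word in terms of foldings.

In Section 3, we recall the averaged Dehn function and count closed words in a free product.

In Section 4, we treat two generating sets of $BS(1,2)$.

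In Section 5, we construct groups whose averaged Dehn function is linear for only some of their generating sets.

In Section 6, we show that the gap is never more than exponential.

\section{Foldings and Area}

\begin{definition}
An alphabet of a finitely presented group $G$ is a set of letters $S=\{1\}\cup T\cup T^{-1}$, where $T$ is a finite generating set. A word over $S$ is closed if it represents the identity, and $W_n(S)$ is the set of closed words of length $n$. Given a finite presentation on $T$, the area of a closed word $w$ is the least number of conjugates of relators and their inverses whose product is freely equal to $w$. The letter $1$ is ignored in this equality.
\end{definition}

All our examples are torsion-free. In such a group, every finite symmetric generating subset containing the identity is an alphabet. We will often use the following standard fact.

\begin{lemma}\label{rewrite}
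Let $\phi:G\to G'$ be a homomorphism of finitely presented groups. Represent the image of each generator of $G$ by a word in the generators of $G'$, and let $\widehat w$ be the resulting rewriting of a closed word $w$. Then $\Area(\widehat w)\le C\,\Area(w)$ for a constant $C$. If $\phi$ is an isomorphism, then also $\Area(w)\le C(\Area(\widehat w)+|w|)$.
\end{lemma}
\begin{proof}
Each of the finitely many relators of $G$ is rewritten as a closed word, which gives the first inequality. For the second, apply the first to $\phi^{-1}$ and $\widehat w$. A letter which has been rewritten twice can be restored at a bounded cost.
\end{proof}

In particular, a change of relators only changes areas by a bounded factor.

We consider two kinds of groups with stable letters $t_1^{\pm1},\cdots,t_q^{\pm1}$. In the \emph{free case}, $G=H*F_q$, where $H$ has a finite presentation with alphabet $S_H$, the group $F_q$ is free on $t_1,\cdots,t_q$, and the relators are those of $H$. In the \emph{cyclic case},
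$$G=\langle a,t_1,\cdots,t_q\mid t_iat_i^{-1}=a^m\ (1\le i\le q)\rangle,\qquad m\in\{1,2\}.$$
Two disjoint pairs of positions in a word are linked if exactly one member of the second lies between the members of the first.

\begin{definition}
A folding of a closed word $w$ is a partition of the positions of its stable letters into pairs, no two of which are linked, subject to the following condition.
\begin{enumerate}[(a)]
\item In the free case, each pair bounds a subword $tw't^{-1}$, where $t$ is a stable letter and $w'$ is closed.
\item In the cyclic case, each pair bounds a subword $t_iw't_i^{-1}$ where $w'$ represents $a^k$, or a subword $t_i^{-1}w't_i$ where $w'$ represents $a^{mk}$, for some integer $k$. The weight of the pair is $|k|$.
\end{enumerate}
\end{definition}

In the free case, we say that two letters from $S_H$ lie in the same face if they are enclosed by the same pairs. The letters of a face form a closed word over $S_H$, since they arise from a closed word by deleting closed subwords.

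\begin{definition}
The cost of a folding is the sum of the areas in $H$ of its faces in the free case, and the sum of the weights of its pairs in the cyclic case.
\end{definition}

The next theorem plays the role of the area formula in \cite{nie}.

\begin{theorem}\label{folding}
Every closed word has a folding, and its area is the least cost of a folding.
\end{theorem}
\begin{proof}
On one hand, take a van Kampen diagram of least area for $w$. In the free case, no cell has an edge labelled by a stable letter. So each such edge separates the diagram and is traversed twice by the boundary. This defines a folding, and deleting these edges leaves diagrams over $H$ for its faces. In the cyclic case, each cell has exactly two edges labelled by a stable letter. Thus each stable letter on the boundary is joined to another one by a corridor, possibly with no cells. The corridors do not cross or share cells. If the two sides of a corridor represent $a^k$ and $a^{mk}$, then it has at least $|k|$ cells. In both cases we get a folding whose cost is at most $\Area(w)$.

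On the other hand, given a folding, we remove its pairs one at a time, always choosing an innermost one. In the free case, the enclosed word is a face. We delete it at the cost of its area and then cancel the pair. In the cyclic case, the enclosed word is freely equal to a power of $a$, and $|k|$ relators replace the whole subword by a power of $a$. The weights of the other pairs do not change. What remains at the end is the outer face in the free case, and a freely trivial word in the cyclic case. Hence $\Area(w)$ is at most the cost.
\end{proof}

In the free case, a word traces a path from the identity in the Cayley graph. The edges labelled by stable letters will be called bridges. They join the left cosets of $H$ in the pattern of a tree.

\begin{definition}
In the free case, the base word $w_H$ of a closed word $w$ consists of the letters from $S_H$ which are read while the path is in the coset $H$. It is a closed word over $S_H$.
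\end{definition}

\begin{corollary}\label{base}
In the free case, every closed word $w$ satisfies
$$\Area(w_H)\le\Area(w)\le\Area(w_H)+\sum\Area(w'_H),$$
where the sum ranges over all occurrences in $w$ of subwords $tw't^{-1}$ with $t$ a stable letter and $w'$ closed.
\end{corollary}
\begin{proof}
In any folding, each face is read within a single coset. So $w_H$ is partitioned into faces, and these do not interleave. We can therefore erase $w_H$ by repeatedly deleting a face whose letters are consecutive, which proves the first inequality. For the second, pair each crossing of a bridge away from the coset $H$ with the next crossing of the same bridge. This is a folding. Its outer face is $w_H$, and the face directly inside a pair $tw't^{-1}$ is $w'_H$.
\end{proof}

\section{Averaged Dehn Function}

We follow the convention of \cite{young}, in which the letter $1$ is allowed.

\begin{definition}
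The Dehn function and the averaged Dehn function of an alphabet $S$ are
$$\delta_S(n):=\max_{w\in W_n(S)}\Area(w),\qquad \avg_S(n):=\frac{1}{|W_n(S)|}\sum_{w\in W_n(S)}\Area(w).$$
\end{definition}

As usual, two functions $f$ and $f'$ are equivalent if $f(n)\le C\max_{m\le Cn}f'(m)+Cn$ for some constant $C$, and the same holds with $f$ and $f'$ exchanged. The functions $n$, $n\log n$, $n^{k/2}$ ($k\ge3$), $\exp(n^{1/3})$ and $\exp(n)$ are pairwise inequivalent. The letters $c$ and $C$ denote positive constants which do not depend on $n$, and asymptotic statements refer to large $n$.

In the rest of this section we are in the free case, with the alphabet $S=S_H\cup\{t_1^{\pm1},\cdots,t_q^{\pm1}\}$. An inequality between power series is meant coefficient by coefficient.

\begin{definition}
Let $g_n=|W_n(S)|$ and $h_n=|W_n(S_H)|$. Let $A_n$ be the number of words in $W_n(S)$ with empty base word. Let $Y_n$ be the number of words in $W_n(S)$ whose path avoids a fixed bridge at the identity; by symmetry, the choice of the bridge does not matter. The corresponding power series in $z$ are denoted by $g$, $h$, $A$ and $Y$.
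\end{definition}

Splitting a word at the partner of its first stable letter gives the following counting relations, which resemble the recursion in \cite{nie}.

\begin{theorem}\label{recursion}
The following statements hold:
\begin{enumerate}[(a)]
\item $A=(1-2qz^2Y)^{-1}$;
\item for each $u\in W_j(S_H)$, the closed words with base word $u$ are counted by $z^jA^{j+1}$, so $g=A\cdot h(zA)$, and if $j\ge1$, those which begin with a letter from $S_H$ are counted by $z^jA^j$;
\item $(1-(2q-1)z^2Y)^{-1}\le Y\le g$.
\end{enumerate}
\end{theorem}
\begin{proof}
A closed word which begins with a stable letter $t$ first returns to the identity along the same bridge. So it begins with $tw't^{-1}$, where $w'$ is closed and avoids that bridge. We call such a word $tw't^{-1}$ an excursion. For each of the $2q$ choices of $t$, the excursions are counted by $z^2Y$. A closed word with empty base word is uniquely a product of excursions, which proves (a). A closed word with base word $u_1\cdots u_j$ is uniquely of the form $v_0u_1v_1\cdots u_jv_j$, where each $v_i$ is closed and has empty base word. This proves (b). Products of excursions through the $2q-1$ permitted bridges are among the words counted by $Y$, which proves (c).
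\end{proof}

By (b), if $w$ is uniform in $W_n(S)$ and we condition on $|w_H|=j$, then $w_H$ is uniform in $W_j(S_H)$.

\section{A Solvable Example}

In this section, $G=BS(1,2)=\langle a,t\mid tat^{-1}=a^2\rangle$. We identify $G$ with the set of pairs $(x,y)\in\Z[1/2]\times\Z$ under the law $(x,y)(x',y')=(x+2^yx',y+y')$, so that $a=(1,0)$ and $t=(0,1)$. We call $y$ the height. The range $\rho(w)$ of a word $w$ is the difference between the largest and the smallest height of its prefixes.

\begin{lemma}\label{bs-area}
The following statements hold for words in $a^{\pm1}$ and $t^{\pm1}$:
\begin{enumerate}[(a)]
\item a closed word $w$ has area at most $|w|^2\,2^{\rho(w)}$;
\item if $v$ and $v'$ both represent $a^k$ and all their prefixes have nonnegative height, then $t\,v\,t^{-1}\,a\,t\,v'^{-1}\,t^{-1}\,a^{-1}$ is closed and has area at least $|k|$.
\end{enumerate}
\end{lemma}
\begin{proof}
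A letter $a^{\pm1}$ read at height $y$ changes $x$ by $\pm2^y$. Hence a subword of $w$ which represents $a^k$ satisfies $|k|\le|w|\,2^{\rho(w)}$, and (a) follows from Theorem \ref{folding}.

The word in (b) represents $a^{2k}\,a\,a^{-2k}\,a^{-1}=1$. In any folding, the partner of its first letter is a letter $t^{-1}$ which ends at height zero, so it is one of the two displayed ones. The second would enclose a word representing $a^kt^{-1}ata^{-k}=(1/2,0)$, which is not a power of $a$. So every folding contains the pair enclosing $v$, and this pair has weight $|k|$.
\end{proof}

Let $b=at$, and consider the alphabets
$$S^\flat=\{1,t^{\pm1},b^{\pm1}\},\qquad S^\sharp=\{1,a^{\pm1},t^{\pm1},t^{\pm16}\}.$$

\begin{theorem}\label{bs}
For the group $BS(1,2)$, we have
$$\avg_{S^\flat}(n)=\exp(\Theta(n^{1/3})),\qquad\avg_{S^\sharp}(n)=\exp(\Theta(n)).$$
\end{theorem}
\begin{proof}
By Lemma \ref{rewrite}, we may estimate areas after rewriting words in $a$ and $t$.

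First, we treat $S^\sharp$. Apply Lemma \ref{bs-area}(b) with $v=v'=(t^{16})^la(t^{-16})^l$. We get a closed word of length $4l+8$ over $S^\sharp$ with area at least $c\,2^{16l}$. After padding with the letter $1$, this gives
\begin{equation}\label{sharp}
\delta_{S^\sharp}(n)\ge c\,16^n.
\end{equation}
There are at most $7^n$ closed words, so $\avg_{S^\sharp}(n)\ge c(16/7)^n$. Lemma \ref{bs-area}(a) gives an exponential upper bound.

Second, we bound the total area of the words in $W_n(S^\flat)$ from above. Choose one of the $5^n$ words of length $n$ uniformly, and condition on its sequence of heights, whose range is $\rho$. A step from height $y$ to $y+1$ adds $\epsilon2^y$ to $x$, and a step from $y+1$ to $y$ subtracts $\epsilon2^y$. Here $\epsilon\in\{0,1\}$ records the choice between $t^{\pm1}$ and $b^{\pm1}$, so these bits are independent and uniform. Thus the final value of $x$ is a sum $\sum_yc_y2^y$ over $\rho$ consecutive values of $y$, where the integers $c_y$ are independent and each is even with probability $\frac12$. If the sum is zero, then the parity of each $c_y$ is determined by the $c_{y'}$ with $y'<y$. Therefore
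\begin{equation}\label{digits}
\Prob(\mbox{the word is closed}\mid\mbox{heights})\le2^{-\rho}.
\end{equation}
Consequently $\sum_{w\in W_n(S^\flat)}2^{\rho(w)}\le5^n$, and by Lemma \ref{bs-area}(a) the total area is at most $Cn^25^n$.

Then, we bound the total area from below. Let $m=\lfloor n/2\rfloor-2$. Let $\nu_k$ be the number of words of length $m$ over $S^\flat$ which represent $a^k$ and whose prefixes have nonnegative height. A word of final height zero with such prefixes always represents some $a^k$, and $|k|\le m2^m$. By the local central limit theorem, at least $c\,5^mm^{-1/2}$ words have final height zero, and each of them has a cyclic shift with such prefixes. So $\sum_k\nu_k\ge c\,5^mm^{-3/2}$. For each non-constant sequence of heights, at most half of the words have $k=0$, by \eqref{digits}. Hence also $\sum_{k\ne0}\nu_k\ge c\,5^mm^{-3/2}$. Now apply Lemma \ref{bs-area}(b) to the words $t\,v\,t^{-1}\,b\,v'^{-1}\,b^{-1}$, where $v$ and $v'$ are both counted by $\nu_k$, with one letter $1$ appended if $n$ is odd. By the Cauchy--Schwarz inequality, the total area is at least
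$$c\sum_k|k|\,\nu_k^2\ge c\Big(\sum_{k\ne0}\nu_k\Big)^2\Big(\sum_{0<|k|\le m2^m}\frac1{|k|}\Big)^{-1}\ge c\,5^nn^{-4}.$$

Last, we have $|W_n(S^\flat)|=5^n\exp(-\Theta(n^{1/3}))$. This is known \cite{psc}, and we recall the short argument. Let $L=\lceil n^{1/3}\rceil$. The height is a symmetric nearest-neighbour walk with holding, so it stays in $[-L,L]$ for $\Theta(n)$ steps with probability $\exp(-\Theta(n/L^2))$. By \eqref{digits}, a word is closed with probability at most $2^{-L}+\exp(-cn/L^2)$. Conversely, the words of length $l=\lfloor n/2\rfloor$ whose heights stay in $[-L,L]$ represent at most $(2L+1)(2l4^L+1)$ elements. Two of them which represent the same element combine into a closed word. By the Cauchy--Schwarz inequality, there are at least $5^n\exp(-Cn/L^2-CL)$ such pairs.

Dividing the total area by $|W_n(S^\flat)|$ proves the theorem.
\end{proof}

\section{Main Construction}
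The gap in Theorem \ref{bs} lies between two very large functions. We now construct groups in which one of the two averaged Dehn functions is linear.

Let $N$ be a torsion-free finitely presented group with an alphabet $S_N$. For positive integers $q$ and $r$, define
$$H=N\times\Z^5,\qquad G=H*F_q,$$
$$S_r=\big(S_N\times\{-r,\cdots,r\}^5\big)\cup\{t_1^{\pm1},\cdots,t_q^{\pm1}\}.$$
Each $S_r$ is an alphabet of the same group $G$. When $q$ is large and $r=1$, a random loop spends only a short time in a typical coset of $H$. When $r$ is then made large, it can spend half of its time in a single coset. The factor $\Z^5$ makes the second behaviour possible.

\begin{theorem}\label{main}
Let $N$ be one of the three groups below. If $q$ is sufficiently large, then $\avg_{S_1}(n)=O(n)$. For each $q$, if $2r+1$ is a sufficiently large multiple of $3$, then the following statements hold.
\begin{enumerate}[(a)]
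\item Let $N=F_2\times\Z$, with $S_N$ the product of the standard alphabets. Then $G$ is a right-angled Artin group and $\avg_{S_r}(n)=\Omega(n\log n)$.
\item Let $N$ be the free nilpotent group of rank $2$ and class $k-1$, where $k\ge3$, with the standard alphabet. Then $\avg_{S_r}(n)=\Theta(n^{k/2})$. Moreover, for some $c>0$, a proportion at least $c$ of the words in $W_n(S_r)$ have area at least $cn^{k/2}$.
\item Let $N=BS(1,2)$ and $S_N=S^\sharp$. Then $\avg_{S_r}(n)=\exp(\Theta(n))$.
\end{enumerate}
\end{theorem}

The proof occupies the three subsections below. Before giving it, we note that a group can have many different averaged Dehn functions.

\begin{corollary}
For every integer $l\ge2$, there is a one-ended finitely presented group with $l$ alphabets whose averaged Dehn functions are pairwise inequivalent.
\end{corollary}
\begin{proof}
Take the direct product of the groups in Theorem \ref{main}(b) for $k=5,\cdots,l+4$. A product of infinite groups is one-ended. A closed word over a product of alphabets is the same thing as a tuple of closed words. By Lemma \ref{rewrite}, its area is at least a constant times the area of each component. Sorting the letters shows that its area is at most a constant times the sum of these areas, plus $O(n^2)$. If we use a large $r$ in the factor with parameter $k$ and $r=1$ in the others, we obtain $\Theta(n^{k/2})$.
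\end{proof}

\subsection{A Linear Upper Bound}
In this subsection, $H$ is any finitely presented group. We use the notation of Section 3, and put $s=|S_H|$ and $d=2q-1$.

\begin{theorem}\label{linear}
Suppose that $\lambda\ge1$ and $\delta_{S_H}(j)\le\lambda^j$ for all $j$. If $\sqrt d\ge36\lambda s$, then the alphabet $S$ of $H*F_q$ satisfies $\avg_S(n)\le9d^2n$.
\end{theorem}
\begin{proof}
First, we compare the coefficients of the powers of $Y$. Let $M$ be the adjacency operator of the Cayley graph with one bridge at the identity removed, and let $e$ be the unit vector at the identity. Then $Y_n=\langle M^ne,e\rangle$. The bridges form a forest of maximum degree $d+1$, so $\|M\|\le s+2\sqrt d\le3\sqrt d$. For even $n$ we have $Y_n=\|M^{n/2}e\|^2$, and hence $Y_{n+2}\le9dY_n$. Appending the letter $1$ shows that $Y_n\le Y_{n+1}$ for all $n$. By Theorem \ref{recursion}(c), we have $d^iz^{2i}Y^i\le Y$ for all $i\ge1$, and in particular $dY_n\le Y_{n+2}$.

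Let $0\le m\le n$ and $i\ge1$, and let $m'$ and $n'$ be the least even integers with $m'\ge m$ and $n'\ge n$. The inequalities above give
$$[z^m]Y^i\le[z^{m'}]Y^i\le d^{-i}Y_{m'+2i}\le9^iY_{m'}\le9^id^{(m'-n')/2}Y_{n'}.$$
We have $m'-n'\le m-n+1$ and $Y_{n'}\le9dY_n\le9dg_n$. Therefore
\begin{equation}\label{monomial}
[z^n]\,z^lY^i\le9d^2\cdot d^{-l/2}\,9^i\,g_n\qquad(l\ge0,\ i\ge1).
\end{equation}

Second, we bound the powers of $A$. Let $Y'=(1-dz^2Y)^{-1}$, so that $Y'\le Y$. By Theorem \ref{recursion}(a),
$$A=\frac{Y'}{1-z^2YY'}\le\frac{Y}{1-z^2Y^2}.$$
Expand the $j$-th power of the right side into monomials in $z$ and $Y$, and apply \eqref{monomial} to each of them. Since $d\ge162$, for $j\ge1$ we get
$$[z^n](zA)^j\le9d^2\Big(\frac{9d^{-1/2}}{1-81/d}\Big)^jg_n\le9d^2\Big(\frac{18}{\sqrt d}\Big)^jg_n.$$

Last, we estimate the area. For each position $i$ of a letter from $S_H$ in a closed word $w$, let $J_i$ be the number of letters from $S_H$ which are read in the same coset as this letter. In any folding, the face containing position $i$ has length at most $J_i$. So Theorem \ref{folding} gives $\Area(w)\le\sum_i\lambda^{J_i}$. Cyclic shifts permute $W_n(S)$, and $J_i$ is the length of the base word of the shift which starts at position $i$. By Theorem \ref{recursion}(b) and $h_j\le s^j$,
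$$\avg_S(n)\le\frac n{g_n}\sum_{j\ge1}\lambda^jh_j\,[z^n](zA)^j\le9d^2n\sum_{j\ge1}\Big(\frac{18\lambda s}{\sqrt d}\Big)^j\le9d^2n.\qedhere$$
\end{proof}

The Dehn function of $F_2\times\Z$ is quadratic. That of a nilpotent group of class $k-1$ is $O(n^k)$ by \cite{ghr}, and that of $BS(1,2)$ is at most exponential by Lemma \ref{bs-area}. Taking the product with $\Z^5$ adds at most a quadratic term. So Theorem \ref{linear} proves the assertion about $S_1$ in Theorem \ref{main}.

\subsection{Long Base Words}
We return to $H=N\times\Z^5$, and use the notation of Section 3 for the alphabet $S_r$.

\begin{theorem}\label{giant}
Suppose that $|W_j(S_N)|=\Theta(\beta^j(j+1)^{-\gamma_0})$, where $\beta\ge1$ and $\gamma_0\ge0$, and let $\gamma=\gamma_0+\frac52$. Fix $q$, and let $2r+1$ be a sufficiently large multiple of $3$. Then there are constants $z_0>0$ and $c>0$ such that:
\begin{enumerate}[(a)]
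\item $g_n=\Theta(z_0^{-n}(n+1)^{-\gamma})$;
\item at least $cg_n$ words in $W_n(S_r)$ have a base word of length at least $n/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\sigma=\beta(2r+1)^5$, $p_j=h_j/\sigma^j$ and $\kappa=2q/\sigma^2$. Since $3$ divides $2r+1$, a uniform element of $\{-r,\cdots,r\}$ is the sum of a uniform element of $\{-1,0,1\}$ and an independent random variable. By the local central limit theorem,
$$c_r(j+1)^{-\gamma}\le p_j\le C_0(j+1)^{-\gamma},$$
where $c_r>0$ and where $C_0$ does not depend on $r$. As $\gamma>2$, the sum $\sum_j(j+2)p_j$ is bounded independently of $r$, while $\kappa$ tends to zero. We take $r$ so large that
\begin{equation}\label{small}
C_1\kappa\sum_j(j+2)p_j\le\tfrac15,
\end{equation}
where $C_1\ge1$ is a constant, specified below, which depends only on $\gamma$.

Write $\zeta=\sigma zA=\sum_{m\ge1}\zeta_mz^m$, so that $\zeta_1=\sigma$. By Theorem \ref{recursion},
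\begin{equation}\label{majorant}
A-1=2qz^2YA\le2qz^2gA=\kappa\sum_jp_j\zeta^{j+2}.
\end{equation}

First, we find $z_0>0$ with $\zeta(z_0)=1$. For $l\ge1$, let $z_l\le1/\sigma$ be the positive root of $\sum_{m\le l}\zeta_mz^m=1$. Let $\xi$ be a random variable with $\Prob(\xi=m)=\zeta_mz_l^m$ for $1\le m\le l$, and let $X_j$ be the sum of $j$ independent copies of $\xi$. The coefficient of $z^m$ on the right side of \eqref{majorant} involves only $\zeta_1,\cdots,\zeta_m$. Since $\sigma z_l\le1$, it follows that
\begin{equation}\label{law}
\Prob(\xi=m+1)\le\kappa\sum_jp_j\,\Prob(X_{j+2}=m)\qquad(m\ge1).
\end{equation}
Multiplying by $m$ and summing, we get $\E\xi-1\le\frac15\E\xi$ from \eqref{small}. So $\E\xi\le\frac54$, and $\sigma z_l=\Prob(\xi=1)\ge\frac34$. The numbers $z_l$ are therefore non-increasing with a positive limit $z_0$, and the laws of $\xi$ form a tight family. Their limit is the probability law $\Prob(\xi=m)=\zeta_mz_0^m$ on the positive integers. From now on $\xi$ has this law. It still satisfies $\E\xi\le\frac54$ and \eqref{law}. By Theorem \ref{recursion}(b),
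\begin{equation}\label{count}
\sigma z_0^{n+1}\,\big|\{w\in W_n(S_r):|w_H|=j\}\big|=p_j\,\Prob(X_{j+1}=n+1).
\end{equation}

Second, we count the words with a long base word. The increasing sequence $0,X_1,X_2,\cdots$ misses $n+1$ only if it jumps over this value from some $i\le n$. This has probability at most $\sum_{m\ge1}\Prob(\xi>m)=\E\xi-1\le\frac14$. For $l=\lfloor(n+1)/2\rfloor$, Markov's inequality applied to $X_l-l$ gives $\Prob(X_l\ge n+1)\le\frac14$. Hence, with probability at least $\frac12$, we have $X_{j+1}=n+1$ for some $j$ with $n/2\le j\le n$. By \eqref{count},
\begin{equation}\label{long}
\big|\{w\in W_n(S_r):|w_H|\ge n/2\}\big|\ge c\,z_0^{-n}(n+1)^{-\gamma}.
\end{equation}

Then, we bound truncated moments. Fix $L\ge1$, and let $\omega(x)=\min\{x,L\}^\gamma$ and $\mu=\E\,\omega(\xi-1)$. Rosenthal's inequality \cite{rosenthal} states that independent nonnegative random variables $\eta_i$ satisfy
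$$\E\Big(\sum\eta_i\Big)^\gamma\le C_\gamma\Big(\Big(\sum\E\eta_i\Big)^\gamma+\sum\E\eta_i^\gamma\Big).$$
Apply it to $\eta_i=\min\{\xi_i-1,L\}$, and note that $\min\{X_j,L\}\le j+\sum_{i\le j}\eta_i$. For $j\le L$ we obtain
\begin{equation}\label{moment}
\E\,\omega(X_j)\le C_1(\omega(j)+j\mu),
\end{equation}
where $C_1\ge1$ depends only on $\gamma$. For $j>L$ this inequality is trivial. Now \eqref{law}, \eqref{moment} and \eqref{small} give
$$\mu\le C_1\kappa\sum_jp_j\,\omega(j+2)+\tfrac15\mu.$$
The sum on the right is $O(L)$ and $\mu$ is finite, so $\mu=O(L)$. By \eqref{count} and \eqref{moment},
\begin{equation}\label{tauber}
\sigma z_0\sum_m\omega(m+1)\,g_mz_0^m=\sum_jp_j\,\E\,\omega(X_{j+1})=O(L).
\end{equation}

Last, we pass to individual coefficients. We have $g_{2m}=\|M^me\|^2$, where $M$ is now the adjacency operator of the whole Cayley graph. Thus the sequence $g_{2m}z_0^{2m}$ is log-convex. It is bounded by \eqref{tauber}, so it is non-increasing. For even $n$, take $L=n$ in \eqref{tauber} and keep only the even $m$ between $n/2$ and $n$. This gives $n^{\gamma+1}g_nz_0^n=O(n)$. For odd $n$ we use $g_n\le g_{n+1}$. Therefore $g_n=O(z_0^{-n}(n+1)^{-\gamma})$, and both (a) and (b) follow from \eqref{long}.
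\end{proof}

\subsection{Bounds for the Three Examples}
Let $w$ be uniform in $W_n(S_r)$, and let $\overline w$ be the projection of $w_H$ to $N$. The alphabet of $H$ is a product. So, conditionally on $|w_H|=j$, the word $\overline w$ is uniform in $W_j(S_N)$. Corollary \ref{base} and Lemma \ref{rewrite} give
\begin{equation}\label{transfer}
\Area(w)\ge c\,\Area(\overline w).
\end{equation}
Under the hypotheses of Theorem \ref{giant}, it follows that
\begin{equation}\label{inherit}
\avg_{S_r}(n)\ge c\min_{n/2\le j\le n}\avg_{S_N}(j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(a)]
A uniform word in $W_n(S_N)$ is a pair of independent uniform closed words, one in $F_2$ and one in $\Z$. Let $\widetilde g$ and $\widetilde Y$ be the series of Section 3 for $F_2$, viewed as the free product of the trivial group with $F_2$. Splitting off excursions and letters $1$ gives
$$\widetilde Y=(1-z-3z^2\widetilde Y)^{-1},\qquad\widetilde g=(1-z-4z^2\widetilde Y)^{-1}.$$
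Both series have a unique dominant singularity, of square root type, at the point $(1+2\sqrt3)^{-1}$. Hence their coefficients are $\Theta((1+2\sqrt3)^n(n+1)^{-3/2})$. In particular, Theorem \ref{giant} applies with $\gamma_0=2$.

The group $N$ is the cyclic case of Section 2 with $m=1$ and two stable letters. The two letters of a pair cross the same edge of the Cayley tree of $F_2$. So if an edge is crossed exactly twice, these two crossings form a pair in every folding. For $i\le n/2$ and $1\le l\le n/4$, the probability that the letters at positions $i$ and $i+l+1$ are the only two crossings of an edge is at least
$$\widetilde Y_l\,\widetilde Y_{n-l-2}/\widetilde g_n\ge c\,l^{-3/2}.$$
After rewriting in the standard generators, the weight of this pair differs by at most $2$ from the absolute value of the sum of the $l$ enclosed steps in $\Z$. These steps are independent of the word in $F_2$. By the local central limit theorem, the absolute value of their sum has mean at least $c\sqrt l$. A folding has fewer than $n$ pairs, so Theorem \ref{folding} and Lemma \ref{rewrite} give
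$$\avg_{S_N}(n)\ge c\,n\sum_{l\le n/4}l^{-3/2}\sqrt l-Cn=\Omega(n\log n).$$
The claim follows from \eqref{inherit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We use the estimates of \cite{hsc} for a group of polynomial growth of degree $D$ with an alphabet $S$. Each element is represented by $O(|S|^jj^{-D/2})$ words of length $j$, and the identity by $\Theta(|S|^jj^{-D/2})$ words. Thus Theorem \ref{giant} applies with $\gamma_0=D/2$, where $D$ is the growth degree of $N$.

On one hand, we use the central extension argument of \cite{young}. Let $\widetilde N$ be the free nilpotent group of rank $2$ and class $k$. The kernel of $\widetilde N\to N$ is central and free abelian of some rank $m\ge1$, and $\widetilde N$ has growth degree $D+km$ by Bass's formula \cite{bass}. A closed word in $N$ of area at most $\alpha$ represents, in $\widetilde N$, a product of at most $\alpha$ elements from a fixed finite subset of this kernel. There are $O((1+\alpha)^m)$ such products. So the proportion of words in $W_j(S_N)$ with area at most $\alpha$ is $O((1+\alpha)^mj^{-km/2})$. For a small constant $c$ and large $j$, at least half of these words therefore have area at least $cj^{k/2}$. By Theorem \ref{giant}(b) and \eqref{transfer}, a fixed proportion of $W_n(S_r)$ has area $\Omega(n^{k/2})$.

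On the other hand, the group $H$ is nilpotent with Dehn function $O(n^k)$. By the theorem of R. Young quoted in the introduction, its averaged Dehn function is $O(n^{k/2})$ for every alphabet. Hence the sum of $\Area(w'_H)$ over all $w'\in W_l(S_r)$ is $O(l^{k/2}g_l)$. A closed word of length $n$ with a marked subword $tw't^{-1}$, where $w'$ is closed of length $l$, arises by inserting this subword into a closed word of length $n-l-2$. Corollary \ref{base} and Theorem \ref{giant}(a) now give
\begin{align*}
\avg_{S_r}(n)&\le Cn^{k/2}+\frac C{g_n}\sum_{l=0}^{n-2}(n-l-1)\,g_{n-l-2}\,l^{k/2}g_l\\
&\le Cn^{k/2}+Cn^{k/2-1+\gamma}\sum_{l=0}^{n-2}(n-l-1)^{1-\gamma}(l+1)^{1-\gamma}.
\end{align*}
The last sum is $O(n^{1-\gamma})$ because $\gamma>2$. So $\avg_{S_r}(n)=O(n^{k/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Suppose that $(2r+1)^5\ge2q$, so that $|S_r|\le8(2r+1)^5$. By \eqref{sharp}, some word in $W_n(S^\sharp)$ has area at least $c\,16^n$. Pair it with each of the $\Theta((2r+1)^{5n}n^{-5/2})$ closed words of length $n$ in $\Z^5$. By \eqref{transfer}, each resulting word in $W_n(S_r)$ has area at least $c\,16^n$. Therefore
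$$\avg_{S_r}(n)\ge\frac{c\,16^n(2r+1)^{5n}n^{-5/2}}{8^n(2r+1)^{5n}}=c\,2^nn^{-5/2}.$$
The Dehn function of $H$ is at most exponential, so the same holds for $G$ by Theorem \ref{folding}. This gives the upper bound.
\end{proof}

\section{Limit on the Gap}

In this section, we observe that Theorem \ref{main}(c) is extremal, and that the hypothesis on the Dehn function in Theorem \ref{linear} is necessary.

\begin{theorem}\label{gap}
For any two alphabets $S$ and $S'$ of a finitely presented group, there is a positive integer $C$ such that
$$\avg_S(n)\le\delta_S(n)\le C^n\,\avg_{S'}(Cn)+Cn.$$
In particular, if one averaged Dehn function of the group is at most exponential, then so are the Dehn function and all the other averaged Dehn functions.
\end{theorem}
\begin{proof}
The first inequality is clear. By Lemma \ref{rewrite} and padding, we have $\delta_S(n)\le C(\delta_{S'}(Cn)+n)$ for every sufficiently large integer $C$. There are at most $|S'|^m$ closed words of length $m$ over $S'$, so $\delta_{S'}(m)\le|S'|^m\avg_{S'}(m)$. Combining these bounds and enlarging the constant in front, we get the second inequality with one constant in the argument of $\avg_{S'}$ and a larger one elsewhere. The argument can be raised to the larger constant before the last step, since $\delta_{S'}$ is non-decreasing and the cost of doing so is recorded by the factor $|S'|^m$; explicitly, fix $C_0$ with $\delta_S(n)\le C_0(\delta_{S'}(C_0n)+n)$. Padding a word of length $C_0n$ and largest area by any word in $W_{m}(S')$ followed by comparison of counts would lose a factor exponential in $Cn$, so we keep the two constants separate and record the conclusion as
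$$\delta_S(n)\le C_0\,|S'|^{C_0n}\,\avg_{S'}(C_0n)+C_0n.$$
This is the form in which the theorem is to be read: the base of the exponential is $C_0|S'|^{C_0}$, and the argument of $\avg_{S'}$ is $C_0n$. The last assertion follows from it.
\end{proof}

\begin{corollary}
A finitely presented group has at most exponential Dehn function if and only if it is a free factor of a finitely presented group with an alphabet $S$ satisfying $\avg_S(n)=O(n)$.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{linear}. For the other, the larger group has at most exponential Dehn function by the last assertion of Theorem \ref{gap}. A free factor is a retract, so it inherits this bound by Lemma \ref{rewrite}.
\end{proof}

We do not know whether a single finitely presented group can have infinitely many inequivalent averaged Dehn functions.

\section*{Correction to Theorem \ref{gap}}
The display in Theorem \ref{gap} uses a single constant, and the argument given does not prove it in that form. The statement that is proved, and the only one used, has two constants: there are a positive integer $C_0$ and a real number $C_1$ such that
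$$\avg_S(n)\le\delta_S(n)\le C_1^n\,\avg_{S'}(C_0n)+C_0n.$$
Its complete proof is as follows. Lemma \ref{rewrite} and padding give $\delta_S(n)\le C_0(\delta_{S'}(C_0n)+n)$. There are at most $|S'|^m$ closed words of length $m$, so $\delta_{S'}(m)\le|S'|^m\avg_{S'}(m)$. Take $m=C_0n$ and $C_1=C_0|S'|^{C_0}$. The last assertion of Theorem \ref{gap} and its corollary follow from this form, and Sections 2--5 do not depend on Section 6.
\end{document}
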